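\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ThetaBody}{\operatorname{TH}}
\newcommand{\STAB}{\operatorname{STAB}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cart}{\mathbin{\square}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\title{A rounding lemma for the $k$-fold theta body\\ and its limits on perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

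\begin{document}
\maketitle

\begin{abstract}
The theta body solves the maximum weight stable set problem in perfect graphs. We study how much of this survives for $k$-colorable induced subgraphs. Rounding the $k$-fold theta body of a perfect graph gives a deterministic $0.654$-approximation, which beats the greedy guarantee $1-1/e$ and answers a question of DeHaan and Friggstad. In the other direction, every ratio above $e/(e+1)=0.7310\ldots$ is NP-hard on perfect graphs, so no efficiently computable strengthening of the generalized theta numbers comes close to being exact on them, unless $\mathrm P=\mathrm{NP}$. For unipolar graphs, a standard class of perfect graphs, we determine the approximation threshold. It is the root $0.7680\ldots$ of $2\rho+e^{-\rho}=2$, and it equals the limiting integrality ratio of the $k$-fold theta body on that class. The threshold for all perfect graphs remains open.
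\end{abstract}

\section{A rounding lemma for perfect graphs}\label{sec:rounding}

A point of the $k$-fold theta body of a perfect graph can be turned into a $k$-colorable set in two ways. Sampling $k$ stable sets loses little on its small coordinates, and coloring a level set loses little on coordinates just above the chosen level. We mix these operations so that every coordinate retains a fixed proportion of its value. Later we construct perfect graphs on which nothing does appreciably better than such a mixture.

All graphs are finite and simple. We write $G=(V,E)$, $n=|V|$, and $\overline G$ for the complement. The number $k$ is a positive integer, which in algorithms is part of the input and at most $n$. A set $S\subseteq V$ is \emph{$k$-colorable} if it is a union of $k$ stable sets. Its incidence vector is $\one_S$, and its weight under $w\in\R_+^V$ is $w(S)$. Functions of a real variable act on vectors coordinatewise.

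\subsection{Theta bodies and colorable sets}

Let $\STAB_k(G)$ be the convex hull of the incidence vectors of $k$-colorable sets. It is closed under decreasing coordinates within $\R_+^V$. Put $\STAB(G)=\STAB_1(G)$. If $\ThetaBody(G)$ is the theta body, the $k$-fold theta body of Carli Silva, Coutinho, Oliveira, and Tun\c{c}el~\cite{CCOT} is
\[
 \ThetaBody_k(G)=k\ThetaBody(G)\cap[0,1]^V\supseteq\STAB_k(G).
\]
We compare the two support functions
\[
 \alpha_k(G;w)=\max_{z\in\STAB_k(G)}w^Tz,
 \qquad
 \theta_k(G;w)=\max_{z\in\ThetaBody_k(G)}w^Tz,
\]
omitting $w$ when it is the all-ones vector.

Complements of perfect graphs are perfect~\cite{Lovasz}. We also need the following results of Gr\"otschel, Lov\'asz, and Schrijver.

\begin{theorem}[{\cite[Chapters~6 and~9]{GLS}}]\label{thm:gls}
If $G$ is perfect, then
\[
 \ThetaBody(G)=\STAB(G)=\{x\in\R_+^V:x(K)\leq1\text{ for every clique }K\}.
\]
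In a perfect graph one can find in polynomial time a maximum weight stable set, a maximum weight clique, an optimal coloring, and an expression of a given rational point of $\STAB(G)$ as a convex combination of stable sets.
\end{theorem}

For perfect $G$ it follows that
\begin{equation}\label{eq:clique-lp}
 \ThetaBody_k(G)=\{z\in[0,1]^V:z(K)\leq k\text{ for every clique }K\}.
\end{equation}
This polytope has a polynomial-time separation algorithm, so an optimal point for $\theta_k(G;w)$ can be computed in polynomial time.

\subsection{Sampling and level sets}

Set $\phi_k(x)=1-(1-x/k)^k$ for $0\leq x\leq1$.

\begin{lemma}\label{lem:rounding}
Let $G$ be perfect and $z\in\ThetaBody_k(G)$, and put $V_t=\{v:z_v\geq t\}$. Then
\begin{equation}\label{eq:two-roundings}
 \phi_k(z)\in\STAB_k(G),\qquad
 t\,\one_{V_t}\in\STAB_k(G)\quad(0<t\leq1).
\end{equation}
Let $\phi\leq\phi_k$ be smooth, strictly increasing, and concave on $[0,1]$, with $\phi(0)=0$. For $0<s\leq1$, define
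\begin{equation}\label{eq:Lambda}
 \mu=\frac{s}{\phi(s)},\qquad
 \Lambda_\phi(s)=\mu+\int_s^1\frac{1-\mu\phi'(t)}{t}\,dt.
\end{equation}
Then $z/\Lambda_\phi(s)\in\STAB_k(G)$.
\end{lemma}

\begin{proof}
Since $z/k\in\STAB(G)$, some random stable set contains each vertex $v$ with probability $z_v/k$. The union of $k$ independent copies contains $v$ with probability $\phi_k(z_v)$.

By~\eqref{eq:clique-lp}, every clique in $V_t$ has at most $q=\lfloor k/t\rfloor$ vertices, and $q\geq k$. Perfection gives a partition of $V_t$ into $q$ stable sets, some possibly empty. A uniformly random choice of $k$ of them covers each vertex of $V_t$ with probability $k/q\geq t$. This proves~\eqref{eq:two-roundings}.

By concavity, $\mu\phi(x)\geq x$ for $x\leq s$, and $\mu\phi'(t)\leq1$ for $t\geq s$. Hence $\nu(t)=(1-\mu\phi'(t))/t$ is nonnegative on $[s,1]$. For $x\geq s$,
\[
 \mu\phi(x)+\int_s^x t\,\nu(t)\,dt=\mu\phi(s)+x-s=x.
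\]
Therefore
\begin{equation}\label{eq:mixture}
 z\leq\mu\,\phi_k(z)+\int_s^1\nu(t)\,t\,\one_{V_t}\,dt.
\end{equation}
The right-hand side is a nonnegative combination of the points in~\eqref{eq:two-roundings}, with total coefficient $\Lambda_\phi(s)$.
\end{proof}

\subsection{Results and organization}

From now on, $\rho=0.7680\ldots$ is the positive solution of
\begin{equation}\label{eq:rho}
 2\rho+e^{-\rho}=2.
\end{equation}
A \emph{$c$-approximation} is a polynomial-time algorithm that returns a $k$-colorable set of weight at least $c\,\alpha_k(G;w)$, in expectation if it is randomized. A graph is \emph{unipolar} if it has a clique whose deletion leaves a disjoint union of complete graphs.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$.
\begin{enumerate}
\item[(a)] On perfect graphs there is a deterministic $0.654$-approximation. It is NP-hard to approximate $\alpha_k$ within $e/(e+1)+\varepsilon$ on perfect graphs, even without weights.
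\item[(b)] On weighted unipolar graphs there is a randomized $(\rho-\varepsilon)$-approximation, and it is NP-hard to approximate $\alpha_k$ within $\rho+\varepsilon$.
\end{enumerate}
\end{theorem}

We do not close the gap between the two constants in~(a).

Section~\ref{sec:algorithm} derives the algorithm in~(a) from Lemma~\ref{lem:rounding}, with consequences for generalized theta numbers. Section~\ref{sec:limits} introduces a composition of perfect graphs that gives both hardness results, as well as unconditional integrality gaps with the same constants. Section~\ref{sec:unipolar} gives the algorithm in~(b).

\section{Approximation in perfect graphs}\label{sec:algorithm}

We first recall what is known about $\alpha_k$ and its relaxations. We then make Lemma~\ref{lem:rounding} algorithmic, and show that a constant factor more colors removes the loss altogether.

\subsection{Generalized theta numbers and earlier algorithms}

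The problem is solvable in polynomial time on comparability graphs and their complements, by Frank's algorithmic form~\cite{Frank} of the Greene--Kleitman theory. It is NP-hard on split graphs, by Yannakakis and Gavril~\cite{YG}, and on perfect graphs already for $k=2$, by Addario-Berry, Kennedy, King, Li, and Reed~\cite{AKKLR}. DeHaan and Friggstad~\cite{DF} found an approximation scheme for chordal graphs. On perfect graphs, repeatedly removing a maximum weight stable set achieves the maximum-coverage ratio $1-(1-1/k)^k$, which tends to $1-1/e=0.6321\ldots$. They asked whether some constant larger than $1-1/e$ is possible.

Semidefinite bounds for $\alpha_k$ began with the parameter $\vartheta_k$ of Narasimhan and Manber~\cite{NM}. The quality of its geometric strengthenings is a stated motivation of~\cite{CCOT}. With a matrix lifting of entropy splitting, Coutinho and Higino~\cite[Theorems~2.1 and~2.8]{CH} proved that
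\begin{equation}\label{eq:chain}
 \vartheta(G\cart K_k)\leq\theta_k(G)\leq\vartheta_k(G)\qquad(k\leq n),
\end{equation}
and that $\theta_k(G;\cdot)$ is the greatest convex minorant of the weighted $\vartheta_k$. Here $\cart$ is the Cartesian product, and $\alpha_k(G)\leq\vartheta(G\cart K_k)$. These results order the relaxations. Our concern is their distance from $\alpha_k$.

Independent sampling is the standard rounding for maximum coverage, and averaging over a threshold is familiar from prize-collecting problems. The role of perfection in Lemma~\ref{lem:rounding} is to make both available for the same point $z$.

\subsection{Beyond the greedy ratio}

\begin{theorem}\label{thm:algorithm}
For every perfect graph $G$ and every $k$,
\begin{equation}\label{eq:inclusion}
 0.654\,\ThetaBody_k(G)\subseteq\STAB_k(G).
\end{equation}
Given rational $w\geq0$, a $k$-colorable set of weight at least $0.654\,\theta_k(G;w)$ can be found in deterministic polynomial time. For each $k\geq2$, both statements also hold with a constant $c_k>1-(1-1/k)^k$.
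\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:rounding} with $\phi(x)=1-e^{-x}$ and $s=3/5$. Then $\mu<1.33$ and $\ln(5/3)<0.5109$. The Taylor polynomial of degree five is a lower bound for $e^{-t}$, so
\[
 \int_{3/5}^1\frac{e^{-t}}t\,dt
 \geq\ln\frac53+\sum_{j=1}^5\frac{(-1)^j\bigl(1-(3/5)^j\bigr)}{j\cdot j!}
 >0.2347.
\]
Thus $\Lambda_\phi(3/5)<0.5109+1.33\cdot0.7653<1.529<1/0.654$, which gives~\eqref{eq:inclusion}.

For fixed $k\geq2$, take $\phi=\phi_k$. Then $\Lambda_\phi(1)=1/\phi(1)$, and differentiating~\eqref{eq:Lambda} gives
\[
 \Lambda_\phi'(1)=\left(1-\frac{\phi'(1)}{\phi(1)}\right)
                  \left(\frac1{\phi(1)}-1\right)>0.
\]
Hence $1/\Lambda_\phi(s)>\phi_k(1)$ for $s$ slightly less than one.

For the algorithm, compute an optimal $z$ in~\eqref{eq:clique-lp}. For each positive value $t$ of a coordinate of $z$, color $V_t$ optimally and keep its $k$ heaviest classes. The best of these candidates has weight at least $t\,w(V_t)$ for every $t\in(0,1]$.

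We build one more candidate in $k$ steps. Let $W_0=V$. At step $i$, give $v\in W_{i-1}$ the weight $w_v(1-z_v/k)^{k-i}$, and remove a maximum weight stable set from $W_{i-1}$ to obtain $W_i$. Since $z/k\in\STAB(G)$, this set has weight at least the inner product of the current weights with $z/k$. Consequently
\[
 \sum_{v\in W_i}w_v(1-z_v/k)^{k-i}
 \leq\sum_{v\in W_{i-1}}w_v(1-z_v/k)^{k-i+1}.
\]
It follows that $w(V\setminus W_k)\geq w^T\phi_k(z)$. By~\eqref{eq:mixture}, the best candidate has weight at least $w^Tz/\Lambda_\phi(s)$, for every admissible $\phi$ and $s$.
\end{proof}

The estimate $\Lambda_\phi(3/5)<1.529$ and~\eqref{eq:chain} give the following.

\begin{corollary}\label{cor:sandwich}
For every perfect graph $G$ and every $k\leq n$,
\[
 \alpha_k(G)\leq\vartheta(G\cart K_k)\leq\theta_k(G)\leq1.529\,\alpha_k(G).
\]
\end{corollary}

\subsection{Additional colors}

For general set systems, reaching the optimal coverage of $k$ sets in polynomial time requires a logarithmic factor more sets, under standard complexity assumptions~\cite{Feige}. For the stable sets of a perfect graph a constant factor suffices.

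\begin{proposition}\label{prop:bicriteria}
If $G$ is perfect, then $\ThetaBody_k(G)\subseteq\STAB_{4k}(G)$, and a $4k$-colorable set of weight at least $\theta_k(G;w)$ can be found in polynomial time.
\end{proposition}

\begin{proof}
Let $z\in\ThetaBody_k(G)$. The set $V_{1/2}$ is $2k$-colorable. Add $2k$ independent random stable sets with marginals $z/k$. A vertex with $z_v<1/2$ is covered with probability at least $1-e^{-2z_v}\geq z_v$. The sampling is derandomized as in Theorem~\ref{thm:algorithm}.
\end{proof}

\section{Limits of approximation}\label{sec:limits}

We now pass to the complement, where the task is to cover as much weight as possible with $k$ cliques. A hard coverage instance cannot simply be declared to be a perfect graph: the graph has further cliques, and these make the instance easy. We deal with this in two steps. Each intended clique receives a private vertex, so that using any other clique forfeits weight. We then choose the remaining graph so that even the best unintended cliques recover only a limited part of what the intended ones miss.

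The use of random partitions together with Label Cover comes from the set cover reductions of Lund and Yannakakis~\cite{LY} and Feige~\cite{Feige}. Adding a linear term to a coverage function is familiar from submodular maximization with bounded curvature; see Sviridenko, Vondr\'ak, and Ward~\cite{SVW}. The new issue here is to control all cliques of a perfect graph.

\subsection{Two blocks}

Fix $N\geq2$. A \emph{block} $B$ is one of the following perfect graphs, with distinguished cliques called \emph{lines}.
\begin{itemize}
\item The \emph{rook block} is $K_N\cart K_N$, the line graph of $K_{N,N}$. Its lines are its rows and columns. Put $r=2$.
\item The \emph{point block} is $\overline{K_N}$. Its lines are its single vertices. Put $r=1$.
\end{itemize}
In both cases, every clique lies in a line. We index the lines as $L_{o,i}$, with $1\leq o\leq r$ and $i\in\Z_N$, so that the $N$ lines with a given $o$ partition $V(B)$. To each block we assign three constants and the affine function $h(\sigma)=\beta-\gamma+(\gamma-\lambda)\sigma$:
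\[
\begin{array}{c|ccc|c|c}
 &\gamma&\lambda&\beta&h(\sigma)&\beta/(1+\lambda)\\ \hline
 \text{rook}&2/e&1/e&1&1-(2-\sigma)/e&e/(e+1)\\
 \text{point}&1&2\rho-1&2\rho^2&1-e^{-\rho}(1+\rho-\sigma)&\rho
\end{array}
\]
The second row uses $e^{-\rho}=2-2\rho$. In both cases $h$ is increasing, $h(0)\geq0$, and $h(2)\geq1$.

For a set $\cL$ of lines, let $\cov(\cL)$ be the fraction of $V(B)$ that it covers. We allow further lines to be bought at price $\gamma/N$ each, and define
\begin{equation}\label{eq:Psi}
 \Psi(\cL)=\max_{\cM}\left\{\cov(\cL\cup\cM)-\frac{\gamma|\cM|}{N}\right\}\in[0,1],
\end{equation}
where $\cM$ ranges over all sets of lines.

\begin{lemma}\label{lem:block}
For either block, if $\cL$ is the set obtained from $a\geq0$ independent uniformly random lines, then
\[
 \E\,\Psi(\cL)\leq h(a/N)+\frac2{\sqrt N}.
\]
\end{lemma}

\begin{proof}
Put $\sigma=a/N$. For $0\leq y\leq1$, the mean value theorem and the inequalities $e^{-y}-1+y\leq y^2/2$ and $aye^{-ay}\leq1/e$ give
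\begin{equation}\label{eq:exp}
 0\leq e^{-ay}-(1-y)^a\leq ae^{-(a-1)y}\,\frac{y^2}2\leq\frac y2.
\end{equation}

In the point block, a new line covers exactly its price, so $\Psi(\cL)=\cov(\cL)$. By~\eqref{eq:exp}, its expectation is at most $1-e^{-\sigma}+1/(2N)$. The tangent line at $\rho$ gives $1-e^{-\sigma}\leq h(\sigma)$.

In the rook block, let $\xi$ and $\zeta$ be the fractions of rows and columns that are not in $\cL$. Buying further fractions $p\leq\xi$ of the rows and $q\leq\zeta$ of the columns has value
\[
 1-(\xi-p)(\zeta-q)-\gamma(p+q).
\]
This is affine in each of $p$ and $q$, so its maximum occurs at a corner. Hence
\[
 \Psi(\cL)=1-\min\{\xi\zeta,\ \gamma\xi,\ \gamma\zeta\}.
\]
Let $u=e^{-\sigma/2}$. The tangent lines at $\sigma=1$ and $\sigma=0$, respectively, give
\[
 u^2\geq\frac{2-\sigma}e,\qquad \gamma u\geq\frac{2-\sigma}e.
\]
Therefore $\Psi(\cL)\leq h(\sigma)+|\xi-u|+|\zeta-u|$. The events that two given rows are missed are nonpositively correlated, so $\xi$ has variance at most $1/(4N)$. By~\eqref{eq:exp} with $y=1/(2N)$, we have $|\E\xi-u|\leq1/(4N)$. Thus $\E|\xi-u|\leq1/\sqrt N$, and the same holds for $\zeta$.
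\end{proof}

\subsection{A composition that preserves perfection}\label{sec:composition}

Fix a block $B$, a positive integer $m$, and finite nonempty sets $J$ and $A$. For each $j\in J$, take a graph $H_j$ that is a disjoint union of $m$ copies of $B$. We call these graphs \emph{layers}. Suppose that every $u\in A$ is assigned, in each layer $H_j$, one line $L_j(u)$ of one of its blocks.

Form $H$ from the disjoint union of the layers by adding all edges between distinct layers. Then add each $u\in A$ as a new vertex with neighborhood
\[
 \bigcup_{j\in J}L_j(u).
\]
This neighborhood is a clique. Disjoint unions, complete joins, and the addition of a simplicial vertex preserve perfection, so $H$ and $G=\overline H$ are perfect. For the point block, $G$ is unipolar: $A$ is a clique of $G$, and the components of $G-A$ are complete graphs on the layers.

Set $k=mN$. Give all vertices of the layers the same weight, with total weight one, and give each $u\in A$ the weight $\lambda/k$. For $U\subseteq A$ and a copy $B'$ of the block in a layer $H_j$, let $\cL_{B'}(U)$ be the set of those lines $L_j(u)$, $u\in U$, that lie in $B'$.

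\begin{lemma}\label{lem:composition}
If $S$ is $k$-colorable in $G$ and $U=S\cap A$, then $|U|\leq k$ and
\[
 w(S)\leq\beta+\E\,\Psi(\cL_{B'}(U))-h(|U|/k),
\]
where $B'$ is uniform among the $m|J|$ blocks.
\end{lemma}

\begin{proof}
Partition $S$ into at most $k$ cliques of $H$. Since $A$ is stable in $H$, exactly $|U|$ of them meet $A$. The one containing $u$ meets $H_j$ inside $L_j(u)$. Each of the other cliques meets each layer inside a single line. So there are sets $\cM_{B'}$ of lines, with at most $k-|U|$ lines in total in each layer, such that $\cL_{B'}(U)\cup\cM_{B'}$ covers $S\cap V(B')$. In particular, $\E|\cM_{B'}|/N\leq1-|U|/k$. By~\eqref{eq:Psi},
\[
 w(S)\leq\lambda\frac{|U|}k+\E\,\Psi(\cL_{B'}(U))+\gamma\left(1-\frac{|U|}k\right).
\]
The identity $\lambda\sigma+\gamma(1-\sigma)=\beta-h(\sigma)$ completes the proof.
\end{proof}

\subsection{The integrality ratio}

The \emph{integrality ratio} of $\ThetaBody_k$ on a class of graphs is the infimum of $\alpha_k(G;w)/\theta_k(G;w)$ over graphs $G$ in the class and nonzero $w\geq0$.

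\begin{theorem}\label{thm:gap}
For every $k\geq2$, the integrality ratio of $\ThetaBody_k$ is at most $e/(e+1)+2/\sqrt k$ on perfect graphs, and at most $\rho+2/\sqrt k$ on unipolar graphs.
\end{theorem}

\begin{proof}
Use the composition with $m=1$, $N=k$, and $|A|=rNM$, where $M$ is large. Take one layer for each map from $A$ to the lines of $B$ under which every line has exactly $M$ preimages, and let that map be the assignment in the layer.

The closed neighborhood $I_u$ of $u\in A$ in $H$ is stable in $G$. The vector
\[
 z=\frac1{rM}\sum_{u\in A}\one_{I_u}
\]
belongs to $k\STAB(G)$. It equals one on the layers and $1/(rM)$ on $A$. Hence $z\in\ThetaBody_k(G)$ and $\theta_k(G;w)\geq w^Tz=1+\lambda$.

Let $U\subseteq A$ have size $a\leq k$. In a uniformly random layer, the joint law of the lines assigned to $U$ depends only on $a$ and $M$. As $M\to\infty$, it tends to the law of $a$ independent uniform lines. Lemmas~\ref{lem:block} and~\ref{lem:composition} give $\alpha_k(G;w)\leq\beta+2/\sqrt k+o(1)$. The two blocks give the two assertions.
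\end{proof}

The rook construction is asymptotically optimal for points of this form. Indeed, if $G$ is perfect and all coordinates of $z\in\ThetaBody_k(G)$ lie in $[0,\varepsilon]\cup\{1\}$, then
\[
 (1-\varepsilon/2)\,z\leq\phi_k(z)+e^{-1}\one_{V_1}.
\]
By~\eqref{eq:two-roundings}, the point $(1-\varepsilon/2)\frac{e}{e+1}z$ lies in $\STAB_k(G)$.

\subsection{Hardness}

We next replace the symmetric assignment by one that encodes Label Cover. An instance of Label Cover is a bipartite graph with sides $X$ and $Y$, label sets $\Sigma$ and $\Gamma$, and a map $\pi_{xy}:\Sigma\to\Gamma$ for each edge $xy$. Labelings $f:X\to\Sigma$ and $f':Y\to\Gamma$ satisfy $xy$ if $\pi_{xy}(f(x))=f'(y)$. The \emph{value} is the largest fraction of edges that can be satisfied. We use the standard form obtained by applying Raz's parallel repetition theorem to Feige's regular version of 3SAT.

\begin{theorem}[{\cite{Raz,Feige}}]\label{thm:label-cover}
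For every $\delta>0$ there is an integer $C$ for which it is NP-hard to distinguish Label Cover instances of value one from those of value at most $\delta$, even when the graph is regular on each side and both degrees and both label sets have size at most $C$.
\end{theorem}

\begin{theorem}\label{thm:hardness}
For every $\varepsilon>0$, it is NP-hard to approximate $\alpha_k(G)$ within $e/(e+1)+\varepsilon$ on perfect graphs, and to approximate $\alpha_k(G;w)$ within $\rho+\varepsilon$ on unipolar graphs.
\end{theorem}

\begin{proof}
Fix one of the blocks, a large $N$, and $\delta=N^{-5}$. Take an instance as in Theorem~\ref{thm:label-cover}.

\smallskip\noindent\emph{Construction.}
A \emph{test} is a tuple $T=(y,(x_i)_{i\in\Z_N})$, where $y\in Y$ and the $x_i$ are neighbors of $y$, not necessarily distinct. Let $m$ be the number of tests. Call $(T,i)$ a \emph{slot} of $x_i$. By regularity, every $x\in X$ has the same number $D$ of slots, and $D$ is bounded in terms of $N$. Number the slots of each $x$ by $\Z_D$. Then
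\[
 k=mN=|X|D.
\]
Color $X$ greedily with $C^2$ colors so that distinct vertices with a common neighbor have different colors. A \emph{shift} is a map $s:X\to\Z_D$ that is constant on each color class.

We use the composition of Section~\ref{sec:composition} with
\[
 A=X\times\Z_D\times\Sigma.
\]
There is one layer for each pair $(s,g)$, where $s$ is a shift and $g:\Gamma\to\{1,\ldots,r\}\times\Z_N$ is any map. The blocks of a layer are indexed by the tests. To assign a line to $(x,c,\ell)\in A$ in the layer $(s,g)$, let $(T,i)$ be the slot of $x$ numbered $c+s(x)$, let $y$ be the first entry of $T$, and write
\[
 g(\pi_{xy}(\ell))=(o,p).
\]
The assigned line is $L_{o,p+i}$ in the block indexed by $T$. The number of layers is bounded in terms of $N$, so the construction takes polynomial time.

\smallskip\noindent\emph{Value one.}
Let $f$ and $f'$ satisfy all edges, and consider the $k$ vertices $(x,c,f(x))$. In any layer $(s,g)$, they occupy every slot exactly once. In the block of a test with first entry $y$, their lines are $L_{o,p+i}$ for $i\in\Z_N$, where $(o,p)=g(f'(y))$. These lines partition the block. The closed neighborhoods in $H$ of these $k$ vertices therefore cover all layers, and
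\begin{equation}\label{eq:yes}
 \alpha_k(G;w)\geq1+\lambda.
\end{equation}

\smallskip\noindent\emph{Value at most $\delta$.}
Let $S$ be $k$-colorable and $U=S\cap A$, and put $\Sigma(x,c)=\{\ell:(x,c,\ell)\in U\}$. Choose $s$, $g$, and $T=(y,(x_i))$ independently and uniformly. This chooses a uniform block $B'$. Let $c_i$ be the number of the slot $(T,i)$ minus $s(x_i)$, and set
\[
 \Sigma_i=\Sigma(x_i,c_i),\qquad
 \Gamma_i=\pi_{x_iy}(\Sigma_i),\qquad
 a=\sum_i|\Sigma_i|.
\]
These depend only on $(s,T)$. For each $s$, every element of $U$ is counted in exactly one test. Hence $\E a/N=|U|/k$. As $h$ is affine, Lemma~\ref{lem:composition} becomes
\begin{equation}\label{eq:soundness}
 w(S)\leq\beta+\E\bigl[\Psi(\cL_{B'}(U))-h(a/N)\bigr].
\end{equation}

We condition on $(s,T)$. If $a\geq2N$, the bracket is nonpositive because $h(2)\geq1$. If the sets $\Gamma_i$ are pairwise disjoint, then $\cL_{B'}(U)$ is obtained from $\sum_i|\Gamma_i|\leq a$ independent uniform lines, since the values of $g$ are independent and uniform. By Lemma~\ref{lem:block} and monotonicity of $h$, the bracket then has conditional expectation at most $2/\sqrt N$. Call $(s,T)$ \emph{bad} in the remaining case, when $a<2N$ and two of the $\Gamma_i$ intersect. The bracket is always at most one, so it remains to bound the probability of this case.

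Define a random labeling $f$ of $X$ as follows. Independently for each $x$, choose $c\in\Z_D$ uniformly and then $f(x)\in\Sigma(x,c)$ uniformly, using a fixed label if that set is empty. Fix $T$ and positions $i\ne i'$. We claim that
\begin{equation}\label{eq:decode}
 \Pr_s\bigl[\Gamma_i\cap\Gamma_{i'}\ne\emptyset\text{ and }
       |\Sigma_i|,|\Sigma_{i'}|<2N\bigr]
 \leq4N^2\Pr_f\bigl[\pi_{x_iy}(f(x_i))=\pi_{x_{i'}y}(f(x_{i'}))\bigr].
\end{equation}
If $x_i=x_{i'}$, the probability on the right is one. Otherwise these vertices have different colors, so $c_i$ and $c_{i'}$ are independent and uniform, just like the two indices used to define $f$. Whenever the indices satisfy the event on the left, $f$ picks two labels with the same projection with probability at least $1/(4N^2)$. This proves~\eqref{eq:decode}.

For fixed $f$, let $p_y(\ell)$ be the fraction of neighbors $x$ of $y$ with $\pi_{xy}(f(x))=\ell$. Over a uniform test, the probability of the equality in~\eqref{eq:decode} is
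\[
 \E_y\sum_{\ell\in\Gamma}p_y(\ell)^2
 \leq\E_y\max_{\ell\in\Gamma}p_y(\ell)\leq\delta.
\]
The last inequality holds because giving each $y$ a most frequent projection satisfies that fraction of the edges. Summing over pairs of positions, $(s,T)$ is bad with probability at most $\binom N2\,4N^2\delta\leq2/N$. By~\eqref{eq:soundness},
\begin{equation}\label{eq:no}
 \alpha_k(G;w)\leq\beta+\frac2{\sqrt N}+\frac2N.
\end{equation}

The ratio of the bounds~\eqref{eq:no} and~\eqref{eq:yes} tends to $\beta/(1+\lambda)$ as $N\to\infty$. To obtain rational weights, replace $\lambda$ in the weights on $A$ by a slightly smaller rational number. This preserves~\eqref{eq:no} and changes~\eqref{eq:yes} arbitrarily little.

Finally, the two vertex weights have a rational ratio that takes only finitely many values once $N$ and this rational number are fixed. We may therefore scale them to bounded positive integers. For the rook block, replace each vertex of $G$ by that many pairwise nonadjacent twins. This preserves perfection, and the unweighted $\alpha_k$ of the new graph is the weighted $\alpha_k$ of $G$.
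\end{proof}

The reduction concerns the optimal value, so it applies to every efficiently computable relaxation. It should be compared with Corollary~\ref{cor:sandwich}.

\begin{corollary}
Let $c<1+1/e=1.3678\ldots$. Unless $\mathrm P=\mathrm{NP}$, no parameter $b(G,k)$ computable in polynomial time to any fixed precision satisfies
$\alpha_k(G)\leq b(G,k)\leq c\,\alpha_k(G)$ for all perfect graphs $G$ and all $k$.
\end{corollary}

\section{A stronger rounding for unipolar graphs}\label{sec:unipolar}

Unipolar graphs are perfect, and by Pr\"omel and Steger~\cite{PS} almost every perfect graph is unipolar or has a unipolar complement. For them we can match the point block. We spend about $\rho k$ colors on sampling and use the others to repair the sample in each component separately. Equation~\eqref{eq:rho} says that the remaining colors suffice for this.

\begin{theorem}\label{thm:unipolar}
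For every unipolar graph $G$, every $k$, and every $w\geq0$,
\begin{equation}\label{eq:unipolar}
 \alpha_k(G;w)\geq(\rho-4k^{-1/3})\,\theta_k(G;w).
\end{equation}
For every $\varepsilon>0$ there is a randomized $(\rho-\varepsilon)$-approximation on unipolar graphs.
\end{theorem}

\begin{proof}
Let $Q$ be a clique such that the components of $G-Q$ are complete. Such a clique can be found in polynomial time~\cite{MY}. Take an optimal $z\in\ThetaBody_k(G)$, and use Theorem~\ref{thm:gls} to write $z=\sum_Iy_I\one_I$, with the sets $I$ stable, $y\geq0$, and $\sum_Iy_I=k$.

We divide the terms into groups of total coefficient at most one. For $u\in Q$, the sets containing $u$ form one group, with total coefficient $z_u$. These groups are disjoint because $Q$ is a clique. Each term avoiding $Q$ is split into pieces with coefficient at most one, and each piece is a group. Independently in each group, select the member $I$ with probability $\rho y_I$, and select nothing with the remaining probability. The number $s$ of selected sets has mean $\rho k$ and variance at most $k$.

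Let $q_v<1$ be the probability that $v$ is covered. Then $q_u=\rho z_u$ for $u\in Q$, and $q_v\geq1-e^{-\rho z_v}$ for every $v$. The function $x\mapsto\rho x-1+e^{-\rho x}$ is convex, vanishes at zero, and equals $1-\rho$ at one by~\eqref{eq:rho}. Hence $\rho z_v-q_v\leq(1-\rho)z_v$. Define
\[
 r_v=\frac{\max\{0,\rho z_v-q_v\}}{1-q_v}.
\]
If $r_v>0$ then $q_v<\rho$, so $0\leq r_v\leq z_v\leq1$ in all cases.

For a component $P$ of $G-Q$, let $M_P$ be the sum of $r_v$ over its uncovered vertices. Since $P$ is a clique,
\[
 \E M_P\leq(1-\rho)z(P)\leq(1-\rho)k.
\]
A stable set contains at most one vertex of $P$. Resampling one group therefore changes $M_P$ by at most one, and it does so with probability at most twice the total coefficient of the group. The Efron--Stein inequality bounds the variance by half the sum of the expected squared changes, so $\operatorname{Var}M_P\leq k$. With
\[
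 b=\lceil(1-\rho)k+k^{2/3}\rceil,
\]
Chebyshev's inequality gives $\Pr[M_P>b]\leq k^{-1/3}$.

In each $P$, add the $b$ heaviest uncovered vertices, or all of them if there are fewer. When $M_P\leq b$, their weight is at least the sum of $w_vr_v$ over the uncovered vertices of $P$. That sum never exceeds $\sum_{v\in P}w_vz_v$. The expected weight of all covered and added vertices is therefore at least
\[
 \sum_{v\in V}w_v\bigl(q_v+(1-q_v)r_v\bigr)-k^{-1/3}w^Tz
 \geq(\rho-k^{-1/3})\,w^Tz.
\]

The added vertices are $b$-colorable, so the whole set can be partitioned into $s+b$ stable sets. Keep the $k$ heaviest, or all of them if $s+b\leq k$. Each discarded set has weight at most $\alpha_k(G;w)/k\leq w^Tz/k$. The expected number of discarded sets is at most
\[
 \E|s-\rho k|+k^{2/3}+1\leq3k^{2/3}.
\]
This proves~\eqref{eq:unipolar}.

For the algorithm, replace $\rho$ by a slightly smaller rational number. The argument used only $2\rho+e^{-\rho}\leq2$, which remains true. This gives ratio $\rho-\varepsilon$ once $k$ exceeds a constant depending on $\varepsilon$. For smaller $k$ we solve the problem exactly. Enumerate the at most $k$ vertices to be taken from $Q$, and give them distinct colors. In each component $P$, the best extension is a maximum weight bipartite matching between the vertices of $P$ and the colors not used on their neighbors in $Q$.
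\end{proof}

Theorems~\ref{thm:algorithm}, \ref{thm:hardness}, and~\ref{thm:unipolar} prove Theorem~\ref{thm:main}. Combining~\eqref{eq:unipolar} with Theorem~\ref{thm:gap} identifies the threshold geometrically.

\begin{corollary}
The integrality ratio of $\ThetaBody_k$ on unipolar graphs lies between $\rho-4k^{-1/3}$ and $\rho+2k^{-1/2}$. In particular, it tends to $\rho$ as $k\to\infty$.
\end{corollary}

\end{document}
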